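# Homotopy invariance and torsion of the Chern–Simons IBL∞-model of string topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Chern–Simons IBL∞-algebra of a closed oriented manifold is an oriented homotopy invariant, with no assumption on the dimension or the fundamental group. For surfaces, every Feynman integral containing a propagator vanishes. In dimension at least four, the one-loop term is a logarithm of Reidemeister torsion. As a consequence, the structure is not determined by the real homotopy type, and a formal manifold need not be IBL∞-formal.

## 1 Overview

### 1.1 The Chern–Simons twist

Throughout, $M$ is a closed connected oriented smooth manifold of dimension $n\ge1$, and $H$ is its de Rham cohomology. The completed cyclic cochains of $H$ carry a bracket $\mathfrak q_{210}$ and a cobracket $\mathfrak q_{120}$, and the cup product defines a Maurer–Cartan element $\mathfrak m$ [CFL].

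Integrals over trivalent ribbon graphs define another Maurer–Cartan element $\mathfrak n=(\mathfrak n_{lg})$, the *Chern–Simons element* [H1, CV1]. Here $l$ counts boundary components and $g$ is the genus. The twist by $\mathfrak n$ is an IBL∞-algebra whose operations on homology correspond to the string bracket and cobracket under iterated integrals [NW, CV2].

Hájek's vanishing theorem [H1, Theorem B] gives $\mathfrak n_{20}=0$ when $H^1=0$. It also removes the terms with two or more loops, except possibly for surfaces and for 3-manifolds with $H^1\neq0$. We determine what happens for surfaces, identify $\mathfrak n_{20}$ for $n\ge4$, and show that the whole element depends only on the oriented homotopy type.

### 1.2 Other relevant work

In [CHV], the twisted IBL∞-algebra is shown to be a homotopy invariant when $H^1=H^2=0$. Under the same assumption, formality is shown to imply IBL∞-formality. In odd dimensions $H^1=0$ suffices. The uniqueness of Poincaré duality models needed to drop $H^2=0$ in even dimensions is proved in [H2].

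In [NW], the one-loop term appears in a formula for the string cobracket of a non-simply connected manifold, and its homotopy invariance is left open. In [N] and [Su], the geometric coproduct and cobracket are shown not to be homotopy invariant. In [NS], the failure for the coproduct is expressed through Whitehead torsion. This is consistent with our result, because $\mathfrak n$ sees only unipotent local systems.

In [CW] and [CIW], the loop corrections in the analogous commutative graph complex are shown to be trivial for $S^2$ and, up to gauge equivalence, for all surfaces.

The idea that a one-loop term is a torsion goes back to [Sch]. Our Theorem 4.1 is a formal, noncommutative analogue of the Cheeger–Müller theorem.

### 1.3 Summary of results

**Theorem A (Homotopy invariance).** *Let $f\colon M\to M'$ be an orientation preserving homotopy equivalence, and identify the cohomologies by $f^*$. Then the Chern–Simons elements of $M$ and $M'$ are gauge equivalent. In particular, the twisted IBL∞-algebras are homotopy equivalent.*

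**Theorem B (The twist in dimensions $2$ and $\geq4$).** *For every Riemannian metric, the standard propagator $P=-d^*\Delta^{-1}$ defines a representative $\mathfrak n$ of the Chern–Simons gauge class.*

1. *If $n=2$, then $\mathfrak n=\mathfrak m$ on the chain level, in every genus.*
2. *If $n\ge4$, then only $\mathfrak n_{10}$ and $\mathfrak n_{20}$ can be nonzero. Up to a universal nonzero factor, the homology class of $\mathfrak n_{20}$ is the logarithmic Reidemeister torsion of Definition 5.2.*

**Theorem C (Failure of formality).** *For every $n\ge4$ there is a formal manifold with the real homotopy type of $S^1\times S^{n-1}$ whose twisted IBL∞-algebra is homotopy equivalent neither to that of $S^1\times S^{n-1}$ nor to the twist by $\mathfrak m$. The cobrackets already differ on homology.*

Theorem B(1) settles the computations for $S^2$ and for surfaces of positive genus proposed in [H1, Chapter 2]. Theorem C gives a negative answer to the question opening [H1, Chapter 6]. In dimension three we prove invariance but do not compute the higher terms.

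## 2 Propagators and gauge equivalence

This section fixes the setting and shows that the standard propagator may be used to compute $\mathfrak n$ (Proposition 2.7).

Write $\Omega=\Omega(M)$, and let $\mathrm{Bl}$ be the spherical blow-up of the diagonal in $M\times M$. A smooth form $Q(x,y)$ on $\mathrm{Bl}$ is the kernel of an operator $Q$ on $\Omega$, with input variable $y$ and with the signs of [H1, §4.2]. By Stokes' theorem, $[d,Q]$ has two parts. One has kernel $\pm dQ$. The other is multiplication by $\pm$ the *flux* of $Q$, which is its integral over the fibres of $\partial\mathrm{Bl}\to M$.

**Definition 2.1 (Transfer data).** A *datum* $(K,i,p,Q)$ consists of a finite-dimensional real complex $K$, a quasi-isomorphism $i\colon K\to\Omega$, a chain map $p\colon\Omega\to K$ with smooth kernel, and $Q\in\Omega^{n-1}(\mathrm{Bl})$ with
$$[d,Q]=ip-1.$$
A *family* is a datum over $\Omega([0,1])$, where $d$ includes the differential in the parameter $s$.

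A datum is *symmetric* if $K=H$, the map $i$ chooses representatives, $p$ is adjoint to $i$, and $Q(y,x)=(-1)^nQ(x,y)$. We then write $Q=P$ and $ip=\pi$, and call $P$ an *admissible propagator*.

Let $\Pi$ be the kernel of $\pi$. Admissible propagators are exactly the symmetric primitives of $(-1)^n\Pi$ on $\mathrm{Bl}$, and they exist for every choice of representatives; see [H1, §4.2] and [CV1].

**Lemma 2.2 (Interpolation).** *Two data with the same $K$ and the same map $H(K)\to H$ are the ends of a family. If both are symmetric, the family can be chosen symmetric.*

*Proof.* Write $i_1-i_0=[d,\lambda]$ and $p_1-p_0=[d,\mu]$. By Poincaré duality, $\mu$ can be chosen with smooth kernel. Then
$$\mathbf i=i_0+[d,s\lambda],\qquad \mathbf p=p_0+[d,s\mu],\qquad \mathbf Q=Q_0+s\lambda\mathbf p+s\,i_0\mu$$
is a family. The form $Q_1-\mathbf Q|_{s=1}$ is closed and has zero flux. By the Gysin sequence, its class comes from $M\times M$. It is therefore cohomologous to the kernel of $i_1cp_1$ for a chain map $c\colon K\to K$ of degree $-1$.

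Add $\frac12i_1c$ to $\lambda$ and $\frac12cp_1$ to $\mu$. The difference becomes an exact form $d\beta$, and we add $d(s\beta)$ to $\mathbf Q$. In the symmetric case, take $\mu$ adjoint to $\lambda$ and symmetrize $\mathbf Q$ and $\beta$. ∎

The element $\mathfrak n(P)$ is a sum over connected trivalent ribbon graphs with a leaf on every boundary component. A graph with $k$ vertices contributes an integral over $M^k$, with a factor $P$ for each edge and a representative form for each leaf. We use the signs and combinatorial factors of [CV1], where the Maurer–Cartan equation is proved.

The operations $\mathfrak q_{210},\mathfrak q_{120}$ make the collections $(\mathfrak n_{lg})$ into a shifted dg Lie algebra. A term of type $(l,g)$ with $m$ letters has *weight* $m+2l+4g-4$. For a graph, this is its number of vertices. The differential preserves weight, the bracket adds weights, and each weight space is finite-dimensional.

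*Gauge equivalence* refers to the pro-unipotent group generated by gauge parameters of positive weight. The ends of a Maurer–Cartan element over $\Omega([0,1])$ are gauge equivalent. Gauge equivalent elements give homotopy equivalent twists [CFL, CV1].

**Proposition 2.3 (Independence of choices).** *The elements $\mathfrak n(P)$ for all admissible $P$ are gauge equivalent.*

*Proof.* For special propagators this is [CV1, Theorem 1.2]. For the general case, recall that the Maurer–Cartan equation follows from Stokes' theorem on compactified configuration spaces [CV1, CV2]. That argument uses that the leaves are closed, and that $P$ is smooth on $\mathrm{Bl}$ and symmetric with $dP=\pm\Pi$.

Differentiating a propagator gives the terms of the equation. The faces on which one edge shrinks cancel in pairs. On any other face, the collapsing subgraph has a vertex of valence at most two, since the graph is connected and has a leaf. Such a face contributes zero by dimension or by Kontsevich's involution [K2].

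All these steps are fibrewise in a parameter. Applied to the symmetric family of Lemma 2.2, they give a Maurer–Cartan element over $\Omega([0,1])$. ∎

**Lemma 2.4 (Limits).** *Elements which are gauge equivalent modulo weights $>k$ for every $k$ are gauge equivalent. Gauge classes are closed under coefficientwise limits.*

*Proof.* Modulo weights $>k$, the equivalences form a nonempty coset of a unipotent algebraic group. The images of these cosets in any fixed truncation stabilize by dimension. Hence their inverse limit is nonempty. The second claim follows from the first, because orbits of unipotent groups on affine spaces are closed [R]. ∎

For $k\ge2$ and forms $a_j$ with values in an algebra with a trace, define the *wheel* $\operatorname{Str}(Qa_1\cdots Qa_k)$ as the trace of
$$\pm\int_{M^k}Q(x_1,x_2)\,a_1(x_2)\cdots Q(x_k,x_1)\,a_k(x_1).$$
The sign is the one which gives the operator supertrace for smooth kernels. The integrand is smooth on the compactified configuration space of [AS]. Wheels are graded cyclic. If one factor $Q$ is replaced by $ip$, the wheel becomes a supertrace on $K$.

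**Lemma 2.5 (Stokes' formula for wheels).** *Let $n\geq2$, and let $Q$ belong to a family. Then $d\operatorname{Str}(Qa_1\cdots Qa_k)$ is given by the Leibniz rule, with $[d,Q]$ replaced by $ip-1$ if $k\ge3$ and by $ip$ if $k=2$.*

*Proof.* We identify the boundary terms. Suppose that $m$ vertices collide, where $2\le m<k$. They span at most $m-1$ edges. The integrand depends on their infinitesimal configuration only through the directions of those edges. This configuration has dimension $n(m-1)-1$, so the face contributes only if $m=2$ and the vertices are adjacent. Integration over the sphere then gives the flux, which is the term $-1$.

Suppose that all vertices collide. Up to a null set, the fibre over $x\in M$ is the sphere in
$$\{(u_1,\dots,u_k)\in (T_xM)^k:\ \textstyle\sum u_j=0\},$$
where the $u_j$ are the edge vectors. Exchanging $u_1$ and $u_2$ multiplies the orientation by $(-1)^n$ and the integrand by $(-1)^{n-1}$. This face therefore contributes zero. ∎

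The next lemma uses a filtration argument in the style of Getzler. The three-dimensional case is in [AS].

**Lemma 2.6 (Growth of the standard propagator).** *Let $r$ be the Riemannian distance. For odd $n$, the kernel of $P=-d^*\Delta^{-1}$ is smooth on $\mathrm{Bl}$. For even $n$, it is smooth in the interior and is $O(1+|\log r|)$ in any metric on $\mathrm{Bl}$.*

*Proof.* Write $x=\exp_y u$. Transport an orthonormal coframe $e^j_y$ radially to $e^j_x$. Let $\mathcal J$ be the ideal of forms with zero pullback to the diagonal. Let $\mathcal J_0\subset\mathcal J$ be generated by the forms $\vartheta^j=e^j_x-e^j_y$.

The heat kernel has an asymptotic expansion $(4\pi t)^{-n/2}e^{-r^2/4t}\sum t^j\Phi_j$; see [BGV, §2.5]. Here $\Phi_0$ is a function times $\vartheta^1\cdots\vartheta^n$. The form $\Phi_j$ is obtained from $\Delta_x\Phi_{j-1}$ by multiplying by functions and integrating coefficients along rays.

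In our frame, $\nabla_a=e_a+\sum\Gamma_{abc}\,e_x^b\wedge\iota_c$, and $\Gamma$ vanishes at $u=0$. By the Weitzenböck formula, each term of $\Delta$ contains at most two contractions. Also $d^*=-\sum\iota_a\nabla_a$. Consequently
$$\Phi_j\in\mathcal J_0^{\,n-2j},\qquad d^*\Phi_j\in\mathcal J^{\,n-2j-1},$$
where nonpositive powers mean all forms.

Put $g_j(r)=\int_0^1(4\pi t)^{-n/2}e^{-r^2/4t}t^j\,dt$ and $E=r\partial_r$. Up to a remainder with any prescribed number of continuous derivatives, $\pm P$ is a finite sum of terms
$$d^*(g_j\Phi_j)=g_j\,d^*\Phi_j-r^{-1}g_j'\,\iota_E\Phi_j .$$
The ideal $\mathcal J$ is generated by the $u^a$ and $du^a$. For $m\ge1$, the lift to $\mathrm{Bl}$ of a form in $\mathcal J^m$ is thus divisible by $r^{m-1}$, and its contraction with $E$ is divisible by $r^m$.

For odd $n$, the function $g_j$ is a multiple of $r^{2j+2-n}$ plus a smooth function of $r^2$. Both terms are then smooth on $\mathrm{Bl}$. For even $n$, we have $g_j=O(r^{2j+2-n}+|\log r|)$ and $r^{-1}g_j'=O(r^{2j-n}+|\log r|)$, which gives the bound. ∎

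A cochain is *reduced* if it vanishes whenever the unit is one of its inputs.

**Proposition 2.7 (The standard representative).** *For the standard propagator $P$, the integrals defining $\mathfrak n(P)$ converge, and $\mathfrak n(P)$ lies in the gauge class of Proposition 2.3. If $n\ge4$, then $\mathfrak n(P)-\mathfrak m$ is reduced, and only $\mathfrak n_{10}$ and $\mathfrak n_{20}$ can be nonzero.*

*Proof.* Choose an admissible $P_0$ for the harmonic representatives. Let $\psi_\varepsilon$ be the flow of a vector field on $\mathrm{Bl}$ which points inward and is invariant under exchanging the factors. Then
$$P_\varepsilon=P_0+\psi_\varepsilon^*(P-P_0)\tag{2.1}$$
is admissible. It converges to $P$ in the interior, with a uniform logarithmic bound. Products of such logarithms are integrable on compactified configuration spaces. Dominated convergence and Lemma 2.4 give the first claim.

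For the second we follow [H1, §4.4], using $P\pi=\pi P=P^2=0$. In a graph with an edge, integrate out a vertex carrying a unit. There are three cases.

- If the vertex carries another leaf, we obtain $P\pi=0$.
- If it has two distinct neighbours, we obtain the kernel of $P^2=0$.
- If it is attached by a double edge, we obtain $\int_xP(y,x)P(x,y)$. For even $n$ the integrand is zero. For odd $n$, Lemma 2.5 gives $\operatorname{Str}(PPa)=\pm\operatorname{Str}(PPP\,da)=0$ for every form $a$, so the integral is again zero.

This proves that $\mathfrak n-\mathfrak m$ is reduced. Finally, the inputs $a$ of a nonzero term of $\mathfrak n_{lg}$ satisfy
$$\sum(\deg a-1)=-(n-3)(l+2g-2).$$
Without units the left side is nonnegative. ∎

We do not use the construction of smooth special propagators in [H1, §4.2]. Proposition 2.7 replaces it.

## 3 Vanishing for surfaces

We adapt the type argument of Kontsevich's vanishing lemma in the plane [K3] and Khovanskii's use of a degree [Kh].

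*Proof of Theorem B(1).* The metric makes $M$ a Riemann surface. The kernel $\Pi$ is the harmonic form dual to the diagonal divisor, so it has type $(1,1)$. By the $\partial\bar\partial$-lemma, it is the Chern form of a Hermitian metric on the line bundle of that divisor.

Let $\rho$ be the squared norm of the canonical section. It is smooth on $M\times M$, and near the diagonal it is $|x-y|^2$ times a positive smooth function. After taking a geometric mean, we may assume that $\rho$ is symmetric. For a suitable constant $c$, the form
$$P=c\,d^c\log\rho,\qquad d^c=\sqrt{-1}\,(\bar\partial-\partial),$$
satisfies $dP=\Pi$. Its singular part is a multiple of $d\arg(x-y)$, so it is admissible.

The operator $P$ maps 2-forms to coexact forms $d^cf$. The form $P(\mathrm{vol})$ is also closed, hence zero. By symmetry, $P$ maps 1-forms to functions of mean zero. Thus its image is coexact, which characterizes the standard propagator [H1, §7.2].

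Consider a graph with $k$ vertices and $e\ge1$ edges. It has no self-loops, since every boundary component has a leaf. By multilinearity over $\mathbb C$, we may assume that the leaves have pure type. Their product is a closed form $\beta$ on $M^k$, say of type $(a,b)$. Let $\rho_1,\dots,\rho_e$ be the pullbacks of $\rho$ along the edges.

In $\beta\wedge\bigwedge d^c\log\rho_j$, only terms with $k-a$ factors $\partial$ and $k-b$ factors $\bar\partial$ contribute in top degree. The integrand is therefore a nonzero constant multiple of
$$\beta\wedge\frac{d\rho_1}{\rho_1}\wedge\dots\wedge\frac{d\rho_e}{\rho_e}.$$
In particular, this form is absolutely integrable.

It vanishes at the critical points of the smooth map $\Phi=(\rho_1,\dots,\rho_e)\colon M^k\to\mathbb R^e$. By the theorems of Sard and Fubini, its integral is
$$\pm\int_{\mathbb R_{>0}^e}\Big(\int_{\Phi^{-1}(t)}\beta\Big)\frac{dt_1\cdots dt_e}{t_1\cdots t_e}.$$
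A regular fibre of a map from a closed manifold to $\mathbb R^e$, with $e\geq1$, is null-homologous. The inner integral is therefore zero.

Only the graph with one vertex remains, and it contributes $\mathfrak m$. ∎

## 4 Wheels and Reidemeister torsion

Here $n\ge2$. We show that the difference between a sum of wheels and a torsion is independent of the datum. We then construct a datum for which both vanish.

Let $B=\mathbb R\oplus J$ be a finite-dimensional algebra with $J$ a nilpotent ideal. Let $\mathfrak g\subset J$ be a Lie subalgebra, and put $G=\exp\mathfrak g$. Fix a trace $\operatorname{tr}$ on $B$, with values in a real vector space, which vanishes on $1$ and on $\mathfrak g$.

For an invertible matrix $U$ over $B$ with reduction $U_0$ modulo $J$, put
$$\ell(U)=\operatorname{tr}\operatorname{Tr}\log(U_0^{-1}U).$$
By the Campbell–Hausdorff formula, $\ell$ is a homomorphism on $K_1(B)$. It vanishes on real matrices and on $G$.

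For a homotopy equivalence $u$ of based finite free $B$-complexes, let $\ell(u)$ be the value of $\ell$ on its torsion. We normalize it so that $\ell(u)=\sum(-1)^k\ell(u_k)$ for an isomorphism. It is additive under composition and invariant under homotopy.

Let $A\in\Omega^1(M;\mathfrak g)$ be flat, and put $\Omega_A=(\Omega\otimes B,d+A)$. In the derived category of right $B$-modules, $\Omega_A$ is canonically isomorphic to the cellular cochain complex of its local system. We base the latter by flat $G$-valued sections over the cells.

This defines $\ell(u)$ for every quasi-isomorphism $u$ from a based finite free complex to $\Omega_A$. Any smooth triangulation or handle decomposition gives the same value [Mi, §9].

For a datum $(K,i,p,Q)$, set
$$i_A=(1-QA)^{-1}i,\qquad A_K=pA\,i_A,\qquad W_Q(A)=\sum_{k\ge2}\frac1k\operatorname{Str}(QA)^k .$$
All sums are finite. The identities $i_A=i+QAi_A$ and $[d,A]=-A^2$ give
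$$(d+A)\,i_A=i_A\,(d_K+A_K),\qquad (d_K+A_K)^2=0.\tag{4.1}$$
The map $i_A\colon K\otimes B\to\Omega_A$ is a quasi-isomorphism because it is one modulo $J$. We base its domain by a real basis of $K$.

**Theorem 4.1 (Wheels compute torsion).** *For every datum, $W_Q(A)=\ell(i_A)$. The same holds for the standard propagator.*

*Proof.* **Step 1: variation.** Take a family of data and a flat $\mathfrak g$-valued connection $A$ on $M\times[0,1]$. We have $[d,QA]=ipA-A+QA^2$. Lemma 2.5 and cyclicity give
$$dW_Q(A)=\sum_{k\ge2}\operatorname{Str}\big((ipA+QA^2)(QA)^{k-1}\big)-\sum_{k\ge3}\operatorname{Str}\big(QA^2(QA)^{k-2}\big).$$
The terms containing $A^2$ cancel. Since $\operatorname{tr}A=0$, we obtain
$$dW_Q(A)=\operatorname{Str}_K A_K.\tag{4.2}$$
Writing $A_K=a_s+ds\,b_s$, this says $\partial_sW=\operatorname{Str}b_s$.

Let $\gamma_s$ solve $\partial_s\gamma_s=-b_s\gamma_s$ with $\gamma_0=1$. Let $g_s\colon M\to G$ be the parallel transport of $A$ in the direction $s$. Both are chain isomorphisms from time $0$ to time $s$.

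The $ds$-component of (4.1) shows that $g_s^{-1}i_{A,s}\gamma_s$ is homotopic to $i_{A,0}$. Hence
$$\partial_s\ell(i_{A,s})=-\partial_s\ell(\gamma_s)=\operatorname{Str}b_s.$$
Thus $W_Q(A)-\ell(i_A)$ is constant in families.

Neither term changes if we add to $K$ an acyclic summand and extend $i,p$ by zero. After such additions and a real change of basis, Lemma 2.2 joins any two data. The difference is therefore independent of the datum. It is also invariant under gauge transformations $\exp\xi$ with $\xi\colon M\to\mathfrak g$.

**Step 2: a datum adapted to a Morse function.** Choose a self-indexing Morse function $F$ with a Morse–Smale gradient which is standard near the critical points. A flat connection is trivial on a ball, and logarithms in $G$ can be cut off. By Step 1 we may thus assume that $A=0$ on a union $U$ of disjoint balls around the critical points.

Let $K$ be the Morse complex. Let $D_c$ and $E_c$ be the descending and ascending manifolds of a critical point $c$. By [HL, Theorems 4.1 and 4.2], the maps
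$$p_0\alpha=\sum_c\Big(\int_{D_c}\alpha\Big)c,\qquad i_0c=[E_c]$$
are quasi-isomorphisms from forms to $K$ and from $K$ to currents. Moreover, $i_0p_0-1=[d,T]$ for a continuous operator $T$ from forms to currents. Its kernel is supported on the closure of the flow relation, hence in $\{F(x)\ge F(y)\}$.

We next smooth these operators. Fix a small $\varepsilon>0$, and let $U'\subset U$ consist of the balls of half the radius. Choose a Thom form $\Theta$ on $TM$ supported on vectors of length less than $\varepsilon$. Over $M\setminus U'$, require its support to lie in a narrow cone around $-\nabla F$. A translate of a thin Thom form has these properties.

In fibrewise polar coordinates, write $\Theta=\Theta_1+dr\wedge\Theta_2$. The form $\int_r^\infty\Theta_2\,dr$ is smooth on the blow-up of the zero section. It has differential $-\Theta$ and flux $\pm1$.

Transport it by $(x,u)\mapsto(x,\exp_xu)$. With the appropriate sign, we obtain a kernel $Q_0$ such that $S=1+[d,Q_0]$ is smoothing. On the supports of $Q_0$ and $S$,
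$$\operatorname{dist}(x,y)<\varepsilon,\qquad\text{and}\qquad F(x)\ge F(y)\ \text{ unless }x,y\in U.\tag{4.3}$$
Now put
$$i=Si_0,\qquad p=p_0S,\qquad Q=Q_0+SQ_0+STS.$$
The last two summands of $Q$ have smooth kernels, and $[d,Q]=ip-1$. So this is a datum.

Let $\eta$ bound the variation of $F$ over distance $\varepsilon$. For $(x,y)\in\operatorname{supp}Q$ with $y\notin U$, condition (4.3) gives
$$F(x)\ge F(y)-\eta,\qquad\text{and}\qquad F(x)\ge F(y)\ \text{ if }x\notin U.\tag{4.4}$$

**Step 3: both sides vanish.** The integrand of a wheel is nonzero only if all its vertices lie outside $U$. By (4.4), they must then lie on one level of $F$. This is a null set, so $W_Q(A)=0$.

Choose $0<\gamma<\frac12$ such that $F\ge F(c)+2\gamma$ on $\overline{E_c}\setminus U'$ for every $c$. Take $\varepsilon$ so small that $\eta<\gamma$. By (4.4) and induction, each $A(QA)^ji(c)$ is supported in $\{F\ge F(c)+\gamma\}$. Hence $i_A(c)-i(c)$ is supported in $\{F>F(c)\}$.

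Let $\mathcal F^k\subset\Omega_A$ consist of the forms vanishing on $\{F\le k-\frac12\}$, and put
$$Z^k=\{\alpha\in\mathcal F^k\cap\Omega_A^k:\ (d+A)\alpha\in\mathcal F^{k+1}\}.$$
The identification of $\Omega_A$ with the handle cochain complex is given by two quasi-isomorphisms out of $Z$. One is the inclusion. The other is integration over the core discs $D_c\cap\{F\ge k-\frac12\}$.

The support estimates show that $i_A$ takes values in $Z$. They also show that $i_A(c)$ and $i(c)$ agree on all core discs of the same index as $c$.

For small $\varepsilon$, the form $i(c)$ vanishes on these discs except on that of $c$. There it is supported in $U$, where $A=0$. Its integral is the intersection number $D_c\cdot E_c=\pm1$. Thus $i_A$ sends the basis of $K$ to a cellular basis, and $\ell(i_A)=0$. Together with Step 1, this proves the first assertion.

**Step 4: the standard propagator.** Apply the first assertion to the propagators (2.1), with maps $i_A^\varepsilon$. Their wheels converge to those of $P$.

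The transpose of (4.1) shows that $p_A=p(1-AP)^{-1}$ is a quasi-isomorphism from $\Omega_A$ to $H\otimes B$. It has a smooth kernel. The entries of the invertible matrices $p_Ai_A^\varepsilon$ are integrals of products of propagators, so they converge to those of $p_Ai_A$. Hence $\ell(i_A^\varepsilon)\to\ell(i_A)$. ∎

## 5 Dimension at least four

Let $n\ge4$, and let $P$ be the standard propagator. We express $\mathfrak n$ through a formal connection in the sense of Chen [Ch], identify $\mathfrak n_{20}$, and compare homotopy equivalent manifolds.

### 5.1 Trees and circular graphs

Choose a homogeneous basis $(e_j)$ of $H^1\oplus\dots\oplus H^{n-1}$ and a class $v\in H^n$ of integral one. Together they span $\bar H=H^{>0}$.

Let $\mathcal T$ be the completed free algebra on generators $x_j$ and $z$, of homological degrees $\deg e_j-1$ and $n-1$. Let $L\subset\mathcal T$ be the completed free Lie algebra. The reduced cyclic cochains are
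$$|\mathcal T|=\mathcal T/(\mathbb R+[\mathcal T,\mathcal T]).$$
Tensor products are completed, commutator spaces are closed, and signs follow the Koszul rule.

Using harmonic representatives, put $h=\sum e_jx_j+vz$. Define $\omega\in\Omega\otimes L$ and a derivation $\delta$ of degree $-1$ by
$$\omega=h+P(\omega^2),\qquad \delta h=-\pi(\omega^2).\tag{5.1}$$
These are the tree formulas of homotopy transfer. They give $\delta^2=0$ and $(d+\delta)\omega+\omega^2=0$. The derivation $\delta$ encodes $\mathfrak n_{10}$ and induces the twisted differential on $|\mathcal T|$.

The image of $P$ is orthogonal to itself and to the harmonic forms. Therefore
$$\sigma:=\delta z=\pm\int_Mh^2,$$
which is a nondegenerate quadratic Lie element in the $x_j$.

For a cyclic series $b$ in the $x_j$, the operation $\mathfrak q_{210}(b,\cdot)$ is induced by its Hamiltonian derivation $X_b$. The map $b\mapsto X_b$ is a bijection onto the derivations of the algebra on the $x_j$ which annihilate $\sigma$ [K1]. We set $X_bz=0$.

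Let $\partial$ be the universal derivation from $\mathcal T$ to the free bimodule on $\partial x_j,\partial z$. For a derivation $X$, define an endomorphism $X^t$ of $\bar H\otimes\mathcal T\otimes\mathcal T^{\mathrm{op}}$ and its reduced supertrace by
$$X^t\,\partial h=-\partial(Xh),\qquad \operatorname{Div}X=\operatorname{Str}X^t\in|\mathcal T|^{\otimes2}.$$
This is the double divergence; compare [AKKN]. The expression $\operatorname{Div}X_b$ contracts two letters of $b$ and closes the two remaining arcs. Up to a constant, that is the definition of $\mathfrak q_{120}b$.

From now on we rescale all terms with two boundary components by this constant, so that $\mathfrak q_{120}b=-\operatorname{Div}X_b$. Put $\operatorname{ad}\omega=\omega\otimes1-1\otimes\omega$.

**Proposition 5.1 (One-loop formulas).** *We have*
$$\mathfrak n_{20}=W:=W_P(\operatorname{ad}\omega)\in(|\mathcal T|^{\otimes2})_0.$$
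*The twisted cobracket of a cyclic series $b$ in the $x_j$ is $X_bW-\operatorname{Div}X_b$. A reduced gauge parameter $(b,\beta)$ of types $(1,0)$ and $(2,0)$ generates the flow*
$$\dot\delta=[X_b,\delta],\qquad \dot W=X_bW-\operatorname{Div}X_b+\delta\beta.\tag{5.2}$$

*Proof.* A graph of type $(2,0)$ is a cycle of $k\ge2$ vertices, with a rooted tree attached at each vertex on one of two sides. The trees sum to $\omega$. The two sides give the two terms of $\operatorname{ad}\omega$. The factor $1/k$ removes the choice of a first vertex. Passing to $|\mathcal T|^{\otimes2}$ discards graphs with an empty boundary component. Thus $W$ and $\mathfrak n_{20}$ consist of the same integrals.

To compare coefficients, recall that those of $\mathfrak n$ make the sum of Stokes' formulas equal to the Maurer–Cartan equation, term by term. Replacing a propagator on the cycle by $\Pi$ gives a term of $\mathfrak q_{120}\mathfrak n_{10}$. The coefficient of each circular graph is therefore determined by the trees.

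Now put $A=\operatorname{ad}\omega$. Applying $\partial$ to (5.1) gives
$$\partial\omega=i_A\,\partial h,\qquad A_H|_{\bar H}=\delta^t.\tag{5.3}$$
The computation of (4.2), with $d+\delta$ in place of $d$, gives $\delta W-\operatorname{Div}\delta=0$, again term by term. This is the Maurer–Cartan equation of type $(2,0)$, so $W$ has the required coefficients.

The twisted cobracket is $\mathfrak q_{120}+\mathfrak q_{210}\circ_1\mathfrak n_{20}$, which gives the stated formula. The infinitesimal gauge action is the twisted differential, whose components of types $(1,0)$ and $(2,0)$ are (5.2). Its other components are reduced of degree $1-(n-2)<0$, so they vanish. ∎

### 5.2 Torsion of a formal connection

Fix a base point $*\in M$. A *formal connection* is a pair $(\omega,\delta)$ with the following properties:

- $\delta$ is a differential on $L$ without linear part;
- $\omega\in\Omega\otimes L$ has total degree one and satisfies $(d+\delta)\omega+\omega^2=0$;
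- the linear part of $\omega$ is $h$, for some choice of closed representatives.

Its *based gauge transformations* are generated by elements $\xi\in\Omega\otimes L$ of total degree zero whose function part $\xi_0$ vanishes at $*$.

Let $\Lambda$ be $H_0(\mathcal T,\delta)$ modulo words of length at least $N$. By Chen's theorem, this is a truncated group algebra of $\pi_1M$. Apply Section 4 with
$$B=\Lambda\otimes\Lambda^{\mathrm{op}},\qquad \mathfrak g=\text{the image of }L_0\otimes1+1\otimes L_0,$$
and with the projection onto $(\Lambda/(\mathbb R+[\Lambda,\Lambda]))^{\otimes2}$ as trace. The image $A$ of $\operatorname{ad}\omega$ is a flat $\mathfrak g$-valued 1-form.

Flatness gives $(d+\delta+\operatorname{ad}\omega)\partial\omega=0$. Hence the equation $u_\omega\partial h=\partial\omega$ defines a chain map
$$u_\omega\colon(\bar H\otimes B,\delta^t)\longrightarrow\Omega(M,*)_A.$$
It is a quasi-isomorphism, since it is one modulo the augmentation ideal.

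**Definition 5.2 (Logarithmic torsion).** Measure $\ell(u_\omega)$ against the cellular cochains of $(M,*)$. Its limit over $N$ is the *logarithmic Reidemeister torsion*
$$\mathfrak t(\omega)\in H_0(|\mathcal T|^{\otimes2},\delta).$$
The limit lies in this group because $\delta$ is a continuous map of products of finite-dimensional spaces, and so has closed image.

*Proof of Theorem B(2).* The vanishing statement is in Proposition 2.7. For the connection (5.1), we have $P\omega=0$ and hence $i_A(1)=1$. By (5.3), $i_A$ restricts to $u_\omega$ on $\bar H\otimes B$. It induces the identity on the quotient $B$, so $\ell(i_A)=\ell(u_\omega)$. Theorem 4.1 and Proposition 5.1 now give
$$[\mathfrak n_{20}]=\mathfrak t(\omega).\tag{5.4}$$
This completes the proof of Theorem B. ∎

Call an automorphism $\varphi$ of $L$ *unipotent* if its linear part is the identity. Define its Jacobian over $\mathcal T_0\otimes\mathcal T_0^{\mathrm{op}}$ by $J_\varphi\partial h=\partial(\varphi h)$, and put $j(\varphi)=\operatorname{Str}\log J_\varphi$. The chain rule gives $j(\psi\varphi)=\psi j(\varphi)+j(\psi)$. Therefore
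$$\partial_s\,j(e^{sX})=Xj(e^{sX})-\operatorname{Div}X.\tag{5.5}$$

**Lemma 5.3 (Transformation rules).**

1. *Based gauge transformations preserve $\mathfrak t$.*
2. *For unipotent $\varphi$, we have $\mathfrak t(\varphi\omega)=\varphi\,\mathfrak t(\omega)+[j(\varphi)]$.*
3. *For a smooth based homotopy equivalence $f$, we have $\mathfrak t(f^*\omega)=\mathfrak t(\omega)$.*

*Proof.* (1) Apply $\partial$ to $\dot\omega=(d+\delta+\operatorname{ad}\omega)\xi$. This shows that $\dot u_\omega+(\operatorname{ad}\xi_0)u_\omega$ is null-homotopic, with homotopy $\partial\xi$. The homotopy takes values in the relative complex because $\xi$ is based. Thus $u_\omega$ changes by a homotopy and by a $G$-valued gauge transformation. Neither changes $\ell$.

(2) The chain rule gives $u_{\varphi\omega}=\varphi(u_\omega)\circ J_\varphi$.

(3) We have $u_{f^*\omega}=f^*u_\omega$. The torsion of $f^*$ comes from the Whitehead torsion of $f$ through the holonomy group $\Gamma\subset G$. This group is finitely generated, nilpotent and torsion-free, hence poly-$\mathbb Z$. Such groups satisfy $\operatorname{Wh}(\Gamma)=0$ [FH]. The torsion of $f^*$ is therefore represented by an element of $\pm\Gamma$, on which $\ell$ vanishes. ∎

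### 5.3 Homotopy invariance

The next lemma combines Chen's uniqueness argument with a correction of the top generator. The correction is in the spirit of [St] and [HaL].

**Lemma 5.4 (Hamiltonian comparison).** *Let $(\omega,\delta)$ and $(\tilde\omega,\tilde\delta)$ be formal connections on $M$ with $\delta z=\tilde\delta z=\sigma$. There is a cyclic series $b$ in the $x_j$, with terms of length at least three, such that $\varphi=e^{X_b}$ is an automorphism of $L$, satisfies $\varphi\tilde\delta=\delta\varphi$, and takes $\tilde\omega$ to a based gauge transform of $\omega$.*

*Proof.* We first find a unipotent $\varphi$ with the last two properties. A based gauge transformation makes the linear parts equal. Suppose that the connections, and the differentials on generators, agree in lengths less than $k$. Flatness in length $k$ gives
$$d(\tilde\omega-\omega)_k+(\tilde\delta-\delta)_k\,h=0.$$
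The forms in $h$ are independent in cohomology, so both terms vanish. Hence $(\tilde\omega-\omega)_k=Yh+d\xi$, where $Y$ is a derivation raising length by $k-1$ and $\xi$ is based. Applying $e^{-Y}$ and the gauge transformation generated by $-\xi$ removes this difference. The corrections converge.

We may still compose $\varphi$ with $e^{[\delta,Y]}$, where $Y$ is any derivation of $L$ of degree $+1$. Indeed, this automorphism commutes with $\delta$, and
$$[\delta,Y]\,\omega=(d+\delta+\operatorname{ad}\omega)(Y\omega)$$
is an infinitesimal based gauge transformation.

Suppose that $\varphi z=z+u+\cdots$, where $u$ is the first correction and has length $k\ge2$. By degree, each bracket in $u$ contains $z$ at most once. The Jacobi identity therefore gives $u=\sum[x_j,a_j]$ with $a_j\in L$.

Since $\sigma$ is nondegenerate, $u=Y\sigma$ for a derivation $Y$ of degree $+1$ with $Yz=0$. Then $[\delta,Y]z=u$, so composition with $e^{-[\delta,Y]}$ removes $u$. The derivation $[\delta,Y]$ raises length by at least $k-1$. These corrections converge too, and we obtain $\varphi z=z$.

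It follows that $\varphi\sigma=\sigma$. By degree, $\varphi$ preserves the subalgebra generated by the $x_j$. Thus $\log\varphi$ is Hamiltonian. ∎

*Proof of Theorem A for $n\ge4$.* Make $f$ smooth and based. Let $(\omega,\delta,W)$ and $(\omega',\delta',W')$ come from standard propagators on $M$ and $M'$. Since $f$ preserves orientation, the two elements $\sigma$ agree.

Apply Lemma 5.4 to $(\omega,\delta)$ and $(f^*\omega',\delta')$. By (5.2) and (5.5), the time-one gauge flow of $b$ takes $(\delta',W')$ to
$$(\delta,\ \varphi W'+j(\varphi)).$$
By (5.4) and Lemma 5.3,
$$[\varphi W'+j(\varphi)]=\varphi\,\mathfrak t(f^*\omega')+[j(\varphi)]=\mathfrak t(\varphi f^*\omega')=\mathfrak t(\omega)=[W].$$
The remaining difference is a boundary $\delta\beta$. Averaging gives $\beta$ the required symmetry in its two factors. The gauge flow of $(0,\beta)$ then removes the difference. ∎

## 6 Dimension at most three

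For $n=1$, Theorem A follows from Proposition 2.3. For $n=2$, it follows from Theorem B(1), because $\mathfrak m$ depends only on the oriented cohomology ring. For $n=3$, we first discard rational homology sphere summands, using the cut-and-paste method of [KT].

**Proposition 6.1 (Connected sums).** *Let $M=N\mathbin{\#}\Sigma$, where $\Sigma$ is a rational homology 3-sphere. Under the collapse map, the Chern–Simons elements of $M$ and $N$ are gauge equivalent.*

*Proof.* Choose a coordinate ball $\{|x|\le4\}$ in $N$, and set $|x|=4$ outside it. Form $M$ by replacing the unit ball with a punctured copy of $\Sigma$, on which we set $|x|=1$. Choose representatives of $H^{>0}(N)$ which vanish on the coordinate ball. They also represent $H^{>0}(M)$. Fix $0<\varepsilon\le\frac14$.

*A propagator on $N$.* Take an admissible $P_0$ and put $\theta(y)=P_0(0,y)$. On the open set $\{|x|<|y|,\ |y|>\frac12\}$, the form $P_0-\theta(y)$ is closed. This set retracts onto $\{x=0\}$, where the form vanishes. So the form is exact there.

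The set is disjoint from its image under exchanging the factors. Cut off a primitive and modify $P_0$ symmetrically. This gives an admissible $P$ with
$$P(x,y)=\theta(y)\qquad\text{if }|x|\le3,\quad |y|\ge1,\quad |y|\ge|x|+\varepsilon.\tag{6.1}$$

*A propagator on $M$.* On $\{\max(|x|,|y|)>\frac32\}$, define a primitive of $-\Pi$ as follows. Use $P$ if both points lie outside the punctured $\Sigma$. Use $\theta(y)$ if $|x|<\frac54$, and $-\theta(x)$ if $|y|<\frac54$. These definitions agree on overlaps by (6.1).

The set $V=\{|x|<2\}\subset M$ is rationally acyclic. The obstruction to extending the primitive, without changing it outside $V\times V$, lies in
$$H_c^3\big(\mathrm{Bl}(V\times V)\big)\cong H_3(V\times V,\text{diagonal})=0.$$
After symmetrizing, we obtain an admissible $P'$. It equals $P$ if $|x|,|y|\ge2$, and it satisfies (6.1) when $|y|\ge2$.

*Comparison.* Consider a graph with $k\le1/\varepsilon$ vertices. Its two integrands agree when all vertices satisfy $|x|\ge2$.

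Otherwise, one of the $k$ consecutive shells of width $\varepsilon$ starting at radius $2$ contains no vertex. Let $S$ be the nonempty set of vertices enclosed by that shell. By (6.1), edges leaving $S$ contain no differentials of the variables in $S$. Leaves at $S$ are constant or zero.

If $S$ spans $e_S$ edges, the integrand thus has degree at most $2e_S$ in these variables. We have $2e_S<3|S|$, since the graph is connected and has a leaf. So both integrands vanish at almost every such configuration.

Hence $\mathfrak n(P)$ and $\mathfrak n(P')$ agree in weights at most $1/\varepsilon$. Since $\varepsilon$ is arbitrary, Proposition 2.3 and Lemma 2.4 finish the proof. ∎

*Proof of Theorem A for $n=3$.* Write $M=N\mathbin{\#}\Sigma$, where $\Sigma$ collects the prime summands with finite fundamental group. Then $N$ is a sum of aspherical manifolds $N_j$ and $m$ copies of $S^1\times S^2$. Decompose $M'$ in the same way.

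By Propositions 2.3 and 6.1, it suffices to find an orientation preserving diffeomorphism $N\to N'$ which induces the same map as $f$ on real cohomology. By Poincaré duality, it is enough to check this on $H_1$.

By Kurosh's theorem, $m=m'$, and after renumbering, $f_*$ maps $\pi_1N_j$ onto a conjugate of $\pi_1N'_j$. The fundamental class of $M$ maps to $\sum[N_j]$ in
$$H_3(\pi_1M;\mathbb R)=\bigoplus_j H_3(N_j;\mathbb R).$$
So these isomorphisms preserve orientation. Every isomorphism between fundamental groups of closed orientable aspherical 3-manifolds is induced by a diffeomorphism [AFW, §2.1].

We obtain a diffeomorphism $N\to N'$ which agrees with $f$ on $\bigoplus H_1(N_j)$. The discrepancy is an automorphism of
$$\Big(\bigoplus_j H_1(N_j;\mathbb Z)/\text{torsion}\Big)\oplus\mathbb Z^m$$
fixing the first summand. It is a product of sign changes of the $m$ handle generators and of additions of other generators to them. Exchanging the feet of a handle realizes a sign change. Sliding a foot along a loop realizes an addition. Both preserve orientation. This completes the proof of Theorem A. ∎

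## 7 Explicit computations

Let $n\ge4$, and suppose that $M$ has the real cohomology of $S^1\times S^{n-1}$. Representatives $e_1,e_{n-1}$ and their product give an algebra quasi-isomorphism $H\to\Omega$, so $M$ is formal. Take $e_1$ to be a primitive integral class.

The algebra $\mathcal T$ has generators $x,y,z$ of degrees $0,n-2,n-1$. We have $\delta x=\delta y=0$ and $\delta z=\pm[x,y]$. Thus the reduced homology is $\mathbb R[[x]]/\mathbb R$ in degree $0$ and $\mathbb R[[x]]\,y$ in degree $n-2$. The unreduced homology has additional classes only in negative degrees [H1, §3.3].

We write elements of $(|\mathcal T|^{\otimes2})_0$ as series in $x,x'$, modulo series in $x$ alone or in $x'$ alone. Put $w=x-x'$. Let $\Delta_k(t)$ be the order of the $k$-th real homology module of the infinite cyclic cover, and set
$$\tau_M(t)=\prod_k\Delta_k(t)^{(-1)^{k+1}}.$$
We choose the generator $t$ so that it corresponds to the holonomy $e^w$.

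**Proposition 7.1 (The cobracket).** *If $b\in\mathbb R[[x]]\,y$ and $X_bx=a(x)$, then the twisted cobracket of $b$ is*
$$\big(a(x)-a(x')\big)\,\psi(w),\qquad \psi(w)=\frac{d}{dw}\log\tau_M(e^w).\tag{7.1}$$
*For the twist by $\mathfrak m$, the same formula holds with $\psi=-\nu/w$, where $\nu=1-(-1)^n$.*

*Proof.* Here $A=e_1w$. The transferred differential is $1\mapsto we_1$ and $e_{n-1}\mapsto\pm wv$. Over $\mathbb R((w))$, this complex is acyclic with torsion $\pm w^{-\nu}$. The cellular complex has torsion $\tau_M(e^w)$, up to a constant and a power of $e^w$. These factors disappear in the reduced quotient.

There are no boundaries in degree zero, so (5.4) gives
$$W=\log\big(w^\nu\tau_M(e^w)\big).$$

Put $Da=(a(x)-a(x'))/w$. Since $X_b[x,y]=0$, the map $X_b^t$ acts diagonally by $-Da$ on $e_1$ and by $Da$ on $e_{n-1}$. Hence $\operatorname{Div}X_b=\nu\,Da$. Both formulas now follow from Proposition 5.1, with $W=0$ for $\mathfrak m$. ∎

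*Proof of Theorem C.* Thicken the presentation complex of $\langle t,c\mid tct^{-1}=c^2\rangle$ to an oriented $(n+1)$-dimensional handlebody, and let $M$ be its boundary. The complex has the homology of a circle. Its Alexander polynomials are $t-1$ in degree zero and $t-2$ in degree one.

Lefschetz duality shows that $M$ has the homology of $S^1\times S^{n-1}$. Applied to the infinite cyclic cover, it gives
$$\Delta_0=\Delta_{n-1}=t-1,\qquad \Delta_1=t-2,\qquad \Delta_{n-2}=2t-1,$$
up to inverting $t$, and all other $\Delta_k$ are units. For $S^1\times S^{n-1}$, only $\Delta_0$ and $\Delta_{n-1}$ occur.

An IBL∞ homotopy equivalence preserves the kernel of the cobracket in degree $n-2$. The expression (7.1) is zero in the quotient exactly when $\partial_x\partial_{x'}$ annihilates it.

*Even $n$.* For $S^1\times S^{n-1}$ and for $\mathfrak m$ we have $\psi=0$, so the cobracket vanishes in this degree. For $M$ we have $\tau_M=(t-2)/(2t-1)$, and $\psi$ is not constant. Hence the class with $a(x)=x$ has nonzero cobracket.

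*Odd $n$.* For $\mathfrak m$, the kernel contains the classes with $a=1,x,x^2$. For $S^1\times S^{n-1}$ we have $\psi=-\coth(w/2)$, and the kernel contains those with $a=1,e^x,e^{-x}$. We show that the kernel for $M$ is one-dimensional.

Here $\tau_M=(t-2)(2t-1)/(t-1)^2$, so $\psi$ is odd, say $\psi=-2/w+\kappa w+\cdots$. Put $m=(x+x')/2$. Then $\partial_x\partial_{x'}=\frac14\partial_m^2-\partial_w^2$.

Suppose that a nonconstant $a$ gives a class in the kernel. Setting $w=0$ in the resulting equation gives $a'''=\lambda^2a'$, where $\lambda^2=-6\kappa$. Thus (7.1) equals $a'(m)E(w)$ with
$$E(w)=\frac2\lambda\sinh(\lambda w/2)\,\psi(w),$$
interpreted as a limit if $\lambda=0$.

The equation now reads $E''=\lambda^2E/4$. Since $E$ is even and $E(0)=-2$, we obtain $\psi=-\lambda\coth(\lambda w/2)$. Every residue of this meromorphic function is $-2$. However, our $\psi$ has residue $1$ at $w=\log2$, a contradiction. Only constant $a$ remain, which proves the theorem. ∎

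**Questions 7.2.** We leave two points open.

1. What are the terms of $\mathfrak n$ with two or more loops for a 3-manifold with $H^1\ne0$? Theorem A shows that the gauge class containing them is a homotopy invariant, but does not evaluate it.
2. For even $n\ge4$, is the standard propagator smooth on the blow-up, or is the logarithm in Lemma 2.6 necessary?
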